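\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\1{\mathbf{1}}
\newcommand{\pab}{p^{*\mathrm{ab}}_{\alpha}}
\newcommand{\germ}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Lim}{Lim}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Words of low Abelian maximal pattern complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All recurrent aperiodic binary words have the same Abelian maximal pattern complexity. We show that on larger alphabets slow growth of this function forces a rigid structure. If it is $o(k^{3/2})$ along a subsequence, then a recurrent word either becomes periodic when two letters are identified, or is uniformly recurrent and codes, with finitely many boundary points, an odometer or a rotation of a finite union of circles. We deduce that a recurrent word on $r\geq 3$ letters which is aperiodic by projection has Abelian maximal pattern complexity at most $rk$ if and only if it codes an irrational rotation by $r$ intervals. This also classifies the recurrent pattern Sturmian words on three or more letters.
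\end{abstract}

\maketitle

\section{Introduction}

Fix an alphabet $\A$ with $r\geq 2$ letters and a word $\alpha=\alpha_0\alpha_1\alpha_2\cdots\in\A^\N$. A {\it $k$-pattern} is a set $S=\{s_1<\cdots<s_k\}\subset\N$, and the {\it $S$-factors} of $\alpha$ are the words
\[\alpha[n+S]=\alpha_{n+s_1}\cdots\alpha_{n+s_k}\qquad(n\in\N).\]
Two finite words are {\it Abelian equivalent} if one is a rearrangement of the other. The {\it maximal pattern complexity} $p^*_\alpha(k)$ is the largest number of $S$-factors over all $k$-patterns $S$. The {\it Abelian maximal pattern complexity} $\pab(k)$ is defined in the same way, with $S$-factors counted up to Abelian equivalence.

When only intervals $S$ are allowed, the aperiodic words of least complexity are the Sturmian words, whether one counts factors \cite{MH} or their Abelian classes \cite{CH}. So both counts detect a rotation of the circle. We ask what can be detected when all patterns are allowed.

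A word is {\it recurrent} if each of its factors occurs infinitely often, and {\it uniformly recurrent} if each occurs with bounded gaps. The word $\alpha$ is {\it aperiodic by projection} if there is no set $\emptyset\neq C\subsetneq\A$ for which the binary word $\1_C(\alpha)$ is eventually periodic. It is a {\it rotation word} if there are an irrational $\theta$ and a partition of $\T=\R/\Z$ into non-empty arcs $I_a$ $(a\in\A)$, each of the form $[c,c')$, such that $\alpha_n=a$ exactly when $n\theta\in I_a$. The following bounds are known.

\begin{thm}[Kamae and Zamboni \cite{KZ}, Kamae and Rao \cite{KR}]\label{KR}
If $\alpha$ is aperiodic by projection, then $p^*_\alpha(k)\geq rk$ for all $k\geq 1$. Rotation words give equality.
\end{thm}

\begin{thm}[Kamae, Widmer and Zamboni \cite{KWZ}]\label{KWZ}
If $\alpha$ is recurrent and aperiodic by projection, then $\pab(k)\geq(r-1)k+1$ for all $k\geq1$, with equality when $r=2$. A rotation word on $r\geq3$ letters has $\pab(k)=rk$.
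\end{thm}

Words which give equality in Theorem~\ref{KR} for all $k$ are called {\it pattern Sturmian}. The problem of describing the recurrent ones was raised in \cite{KZ} and recalled in \cite{KWZ}. For two letters it was solved by Le, Pavlov and Schlortt \cite{LPS}: one finds the rotation words and a family of Toeplitz words from \cite{GKTX}. They also showed that a recurrent aperiodic word with $\liminf p^*_\alpha(k)/k<\infty$ comes from a circle rotation or from an odometer. When periodic projections are permitted, the aperiodic words of least complexity are built from a binary word and constant words; see Schlortt \cite{S} for $p^*_\alpha$, and Zeng, Xue and Zeng \cite{ZXZ} for $\pab$ in the recurrent case.

By Theorem~\ref{KWZ}, the function $\pab$ cannot tell a Sturmian word from a random binary word. In particular it can be linear while $p^*_\alpha$ is exponential. We show that the binary case is essentially the only one in which slow growth of $\pab$ imposes no structure.

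Call $\alpha$ {\it essentially binary} if it becomes periodic when some two letters are identified. A {\it coding} of $\alpha$ consists of an infinite compact metrizable Abelian group $G$, an element $\theta$ generating a dense subgroup, a {\it finite} set $B\subset G$, and a locally constant map $\chi:G\setminus B\to\A$ such that
\[\alpha_n=\chi(n\theta)\quad\mbox{whenever } n\theta\notin B.\]
We call $\alpha$ a {\it circle word} if it has a coding with $G=\T\times\Z/q\Z$ for some $q\geq1$, and an {\it odometer word} if it has a coding with $G$ totally disconnected. The Toeplitz words of \cite{KWZ} are odometer words with $\#B=1$.

\begin{thm}\label{structure}
Let $\alpha\in\A^\N$ be recurrent and not essentially binary, and suppose that
\begin{equation}\label{slow}
\liminf_{k\to\infty}\frac{\pab(k)}{k^{3/2}}=0.
\end{equation}
Then $\alpha$ is uniformly recurrent, and it is a circle word or an odometer word.
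\end{thm}

Our second result identifies the words of slowest growth. It is a converse to the last assertion of Theorem~\ref{KWZ}.

\begin{thm}\label{class}
Let $\#\A=r\geq3$, and let $\alpha\in\A^\N$ be recurrent and aperiodic by projection. The following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha$ is a rotation word;
\item[(b)] $p^*_\alpha(k)=rk$ for all $k\geq1$;
\item[(c)] $\pab(k)\leq rk$ for all $k\geq1$.
\end{enumerate}
Moreover, $\liminf\pab(k)/k\leq r$ if and only if, for some $q\geq1$, one of the words $(\alpha_{qn+i})_{n\in\N}$, $0\leq i<q$, is a rotation word over $\A$ and the others are constant. In that case $\pab(k)/k\to r$.
\end{thm}

The equivalence of (a) and (b), together with \cite{LPS}, completes the classification of recurrent pattern Sturmian words over all finite alphabets. The Toeplitz examples exist only on two letters.

As in \cite{LPS}, the group $G$ will be the maximal equicontinuous factor of the subshift of $\alpha$, and the aim is to show that the letters have finite boundary in it. Our hypothesis gives no polynomial bound on $p^*_\alpha$, so we reach this factor by another route. A discontinuity of a pointwise limit of shifts produces $S$-factors $a^ib^{k-i}$, hence a segment of Parikh vectors. The letters other than $a$ and $b$ can be used to move such segments apart. This bounds the number of discontinuities, but only after $a$ and $b$ are identified, and the main step of \S3 is to undo the identification. In \S4 we count Parikh vectors near the boundary. The theorems are proved in \S5.

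We leave open whether the exponent $3/2$ in Theorem~\ref{structure} can be raised to $2$. It cannot be raised further, since every ternary word has $\pab(k)=O(k^2)$.

\section{Background \& notation}

From now on $\alpha$ is recurrent. Let $X\subset\A^\Z$ be the compact set of bi-infinite words all of whose factors occur in $\alpha$, and let $T$ be the shift. By recurrence, $\alpha$ is the right half of a word of $X$, and there is a word $\beta\in X$ whose right half contains every factor of $\alpha$ infinitely often. We fix such a $\beta$. It is a recurrent point of $T$, and hence of every positive power of $T$. The system $(X,T)$ is minimal if and only if $\alpha$ is uniformly recurrent.

Let $e_a$ $(a\in\A)$ be the unit vectors of $\R^\A$. A {\it root} is a vector $e_a-e_b$ with $a\neq b$. For a word $x$ and a finite multiset $S$ of integers, we write $\Psi(x[S])=\sum_{s\in S}e_{x_s}$ for the Parikh vector.

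\begin{lemma}\label{multi}
If $S$ is a multiset of $k$ integers, then $\#\{\Psi(x[S]):x\in X\}\leq\pab(k)$.
\end{lemma}

\begin{proof}
We may assume that $S\subset\N$. Choose $N$ such that each of these vectors is $\Psi(\alpha[n+S])$ for some $n\leq N$. The prefix of $\alpha$ of length $N+\max S+1$ occurs at infinitely many positions. Adding such a position to an element of $S$ does not change $\Psi(\alpha[n+S])$ for $n\leq N$. In this way we can make the elements of $S$ distinct.
\end{proof}

For a two-element set $\kappa\subset\A$, let $\pi_\kappa$ be the letter-to-letter map which identifies the two letters of $\kappa$. If $\kappa\neq\kappa'$, then a word $x$ is determined by $\pi_\kappa(x)$ and $\pi_{\kappa'}(x)$.

The {\it Ellis semigroup} $\EE(X)$ is the closure of $\{T^n:n\in\Z\}$ in $X^X$ for pointwise convergence. Each $p\in\EE(X)$ commutes with $T$, and $\pi_\kappa(px)$ depends only on $\pi_\kappa(x)$. We write $\Lim$ for the limit along a fixed non-principal ultrafilter on $\N$. We shall use the structure theorem for minimal tame systems; see \cite{GM} for the description of tameness by Baire class one.

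\begin{theorem}[Huang \cite{H}, Kerr and Li \cite{KL}, Glasner \cite{G}]\label{tame}
Suppose that $(X,T)$ is minimal and that every element of $\EE(X)$ is of Baire class one. Then there are a compact metrizable Abelian group $G$, an element $\theta$ generating a dense subgroup, and a continuous surjection $\varphi:X\to G$ with $\varphi(Tx)=\varphi(x)+\theta$, such that the points of $G$ with exactly one preimage form a dense $G_\delta$ set.
\end{theorem}

\begin{definition}
A coding $(G,\theta,B,\chi)$ of $\alpha$ is {\it reduced} if
\begin{enumerate}
\item[(R1)] $\chi$ takes at least two values in every neighbourhood of every point of $B$;
\item[(R2)] for each $h\neq0$ there is $g$ with $g,g+h\notin B$ and $\chi(g)\neq\chi(g+h)$;
\item[(R3)] $\alpha$ is a limit of words $(\chi(g_j+n\theta))_{n\in\N}$, where $g_j\to0$ and $g_j+\N\theta$ misses $B$.
\end{enumerate}
\end{definition}

\section{Jumps \& fibres}

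Throughout this section we assume \eqref{slow}. For $p\in\EE(X)$, let $\GG_p\subset X\times X$ be the closure of the graph of $p$. It is invariant under $T\times T$. A {\it jump} of $p$ is a pair $(\xi,x)\in\GG_p$ with $x_0\neq(p\xi)_0$, and its {\it type} is the set $\{x_0,(p\xi)_0\}$. The next proof uses a double limit construction of the kind introduced by Grothendieck \cite{Gr}.

\begin{lemma}\label{jumps}
For every $p\in\EE(X)$ and every $\kappa$, the pair $(\pi_\kappa(\xi),\pi_\kappa(x))$ takes only finitely many values as $(\xi,x)$ runs over the jumps of $p$ of type $\kappa$.
\end{lemma}

\begin{proof}
Let $Y$ be any infinite set of bi-infinite words over a finite alphabet, and let $M\geq1$. We claim that there is a multiset $D$ of size at most $M^2$ on which $M$ words of $Y$ have distinct Parikh vectors. Take $y^i\in Y$ converging to a word $y$, and positions $d_i$ with $y^i_{d_i}\neq y_{d_i}$. By convergence and Ramsey's theorem, we may pass to a subsequence for which there are letters $a\neq b$ and $c$ such that $y^j_{d_i}$ equals $a$, $b$ or $c$ according as $j>i$, $j=i$ or $j<i$. Let $D$ contain $d_i$ with multiplicity $i$ for $1\leq i\leq M$. If $c\neq a$, then $y^j[D]$ has $j(j-1)/2$ letters $a$ for $1\leq j\leq M$. If $c=a$, it has $j$ letters $b$. This proves the claim.

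Suppose that the lemma fails. By the claim there are a multiset $D$ of size at most $M^2$ and jumps $(\xi^l,x^l)$ of type $\kappa$, $1\leq l\leq M$, such that either the words $\pi_\kappa(\xi^l)$ or the words $\pi_\kappa(x^l)$ have distinct Parikh vectors on $D$. Put $W=D\cup\{0\}$.

We choose integers $t_1,t_2,\ldots$ and words $\xi^{l,i}\in X$ $(i\geq0)$ in turn. Given $t_1,\ldots,t_i$, use $(\xi^l,x^l)\in\GG_p$ to choose $\xi^{l,i}$ such that
\[\xi^{l,i}=\xi^l\mbox{ on }D\cup\{t_1,\ldots,t_i\},\qquad p\xi^{l,i}=x^l\mbox{ on }W.\]
Then choose $t_{i+1}$ such that $T^{t_{i+1}}\eta=p\eta$ on $W$ whenever $\eta$ is one of the words $\xi^l$ or $\xi^{l,j}$ with $j\leq i$. For $0\leq i\leq h$ we obtain
\[\xi^{l,i}_{t_1}\cdots\xi^{l,i}_{t_h}=\big((p\xi^l)_0\big)^i\,(x^l_0)^{h-i},\qquad
\xi^{l,i}[D]=\xi^l[D],\qquad \xi^{l,i}[t_{h+1}+D]=x^l[D].\]
Let $S$ consist of $t_1,\ldots,t_h$ together with $D$ in the first alternative, and together with $t_{h+1}+D$ in the second. After the letters of $\kappa$ are identified, the vector $\Psi(\xi^{l,i}[S])$ determines $l$. Once $l$ is known, the vector itself determines $i$. Lemma~\ref{multi} gives $\pab(h+\#D)\geq M(h+1)$. Taking $M=\lfloor\sqrt{k/2}\rfloor$ and $h=k-\#D$, we get $\pab(k)\geq\lfloor\sqrt{k/2}\rfloor\,k/2$ for every $k\geq2$, contrary to \eqref{slow}.
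\end{proof}

Call two words {\it $p$-adjacent} if they are, in some order, $p\xi$ and $x$ for a pair $(\xi,x)\in\GG_p$. By Lemma~\ref{jumps} and shift invariance, there are finite sets $F_\kappa$, depending on $p$, such that
\begin{equation}\label{star}
u,v\mbox{ $p$-adjacent},\quad u_t\neq v_t,\quad\kappa=\{u_t,v_t\}\qquad\Longrightarrow\qquad T^t\pi_\kappa(u)\in F_\kappa.
\end{equation}

The next lemma supplies many adjacent pairs. Its choice of return times is adapted from \cite[Lemma 3.1]{KWZ}.

\begin{lemma}\label{freeze}
There are positive integers $n_j$, with $j!$ dividing $n_j$ and $T^{n_j}\beta\to\beta$, which have the following property. Put $s_j=n_0+\cdots+n_{j-1}$ and $p=\Lim_jT^{s_j}$. For every sequence $(x^j)$ in $X$, the word $\zeta=\Lim_i\Lim_jT^{s_i-s_j}x^j$ is $p$-adjacent to each of
\[x'=\Lim_jx^j\quad\mbox{and}\quad x''=\Lim_jT^{n_j}x^j.\]
\end{lemma}

\begin{proof}
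Start with $s_0=0$. Given $s_j$, choose $L_j$, larger than its predecessors, such that every factor of length $s_j+2j+1$ occurs in $\beta$ within $[-L_j,L_j]$. Then choose a positive multiple $n_j$ of $j!$ with $\beta_{t+n_j}=\beta_t$ for $|t|\leq L_j+s_j$.

Let $\xi\in X$ and $j\in\N$. There is $m$ such that $T^m\beta=\xi$ on $[-j,s_j+j]$ and $m+[-j,s_j+j]\subset[-L_j,L_j]$. For $i\geq j$ and $|t|\leq j$ we have $\beta_{m+s_{i+1}+t}=\beta_{m+s_i+t}$. Hence $p(T^m\beta)=T^{s_j}\xi$ on $[-j,j]$. So the pair $(\xi,T^{s_j}\xi)$ agrees on $[-j,j]$ with a point of the graph of $p$.

Apply this to $\xi^j=T^{-s_j}x^j$, once with $j$ and once with $j+1$. With $\xi=\Lim_j\xi^j$, we get $(\xi,x')\in\GG_p$ and $(\xi,x'')\in\GG_p$. Finally, $\zeta=p\xi$.
\end{proof}

\begin{lemma}\label{fibre}
If $y\in\pi_\kappa(X)$ is not periodic, then only finitely many $x\in X$ satisfy $\pi_\kappa(x)=y$.
\end{lemma}

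\begin{proof}
Take $p$ from Lemma~\ref{freeze}, and let $N=\sum_{\kappa'}\#F_{\kappa'}$. Since $y$ is not periodic, the set $I=\{t:T^ty\in F_\kappa\}$ is finite. Suppose that the fibre over $y$ is infinite. Then it contains words $w^0,\ldots,w^N$ which differ pairwise on some finite set $W_0\subset\Z\setminus I$. Choose a finite set $W$ so large that
\begin{equation}\label{safe}
y'=y\mbox{ on }W\quad\Longrightarrow\quad T^ty'\notin F_\kappa\mbox{ for all }t\in W_0.
\end{equation}

Let $Z\subset X^{N+1}$ be the set of tuples $\mathbf u=(u^0,\ldots,u^N)$ whose entries have a common image under $\pi_\kappa$. Denote this image by $\pi(\mathbf u)$. The set $Z$ is closed and invariant under $T$ acting on each entry. Put
\[U=\{\mathbf u\in Z:\ \pi(\mathbf u)=y\mbox{ on }W,\ \mbox{ and }u^l=w^l\mbox{ on }W_0\mbox{ for all }l\}.\]
This set is open and closed in $Z$, and contains $\mathbf w=(w^0,\ldots,w^N)$. Applied to each entry of a sequence $\mathbf x^j\in Z$, Lemma~\ref{freeze} produces tuples $\mathbf x',\mathbf x'',\boldsymbol\zeta\in Z$. We claim that there are $\mathbf u\in U$ and $\mathbf v\in Z$, adjacent in every entry, with $\pi(\mathbf u)\neq\pi(\mathbf v)$.

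\smallskip
\noindent{\bf Case 1:} $T^nU\neq U$ for all $n\geq1$. Choose $\mathbf x^j\in Z$ such that exactly one of $\mathbf x^j$ and $T^{n_j}\mathbf x^j$ lies in $U$. Then exactly one of $\mathbf x'$ and $\mathbf x''$ lies in $U$. So one of the pairs $\{\boldsymbol\zeta,\mathbf x'\}$, $\{\boldsymbol\zeta,\mathbf x''\}$ consists of a tuple $\mathbf u\in U$ and a tuple $\mathbf v\notin U$. If $\pi(\mathbf u)=\pi(\mathbf v)$, then $\{u^l_t,v^l_t\}=\kappa$ for some $l$ and some $t\in W_0$. By \eqref{star} we get $T^t\pi(\mathbf u)\in F_\kappa$, which contradicts \eqref{safe}.

\smallskip
\noindent{\bf Case 2:} $T^nU=U$ for some $n\geq1$. Since $y$ does not have period $n_j$, there is a multiple $m_j$ of $n$ such that $T^{m_j}y$ and $T^{m_j+n_j}y$ differ somewhere on $[0,n-1]$. Take $\mathbf x^j=T^{m_j}\mathbf w\in U$. Then $\pi(\mathbf x')\neq\pi(\mathbf x'')$. Also $\boldsymbol\zeta\in U$, because $n$ divides $s_i-s_j$ for $i,j\geq n$. We may take $\mathbf u=\boldsymbol\zeta$ and one of $\mathbf x',\mathbf x''$ for $\mathbf v$.

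\smallskip
This proves the claim. Choose $t$ with $\pi(\mathbf u)_t\neq\pi(\mathbf v)_t$. For each $l$, the set $\kappa_l=\{u^l_t,v^l_t\}$ has two elements and differs from $\kappa$, and $T^t\pi_{\kappa_l}(u^l)\in F_{\kappa_l}$ by \eqref{star}. By the choice of $N$, there are $l\neq l'$ with $\kappa_l=\kappa_{l'}$ and $\pi_{\kappa_l}(u^l)=\pi_{\kappa_l}(u^{l'})$. Since also $\pi_\kappa(u^l)=\pi_\kappa(u^{l'})$, we get $u^l=u^{l'}$. But these words differ on $W_0$.
\end{proof}

\begin{proposition}\label{key}
If $\alpha$ is not essentially binary, then $X$ is minimal, and every element of $\EE(X)$ has finitely many jumps.
\end{proposition}

\begin{proof}
Let $p=\Lim_jT^{n_j}$, with $n_j$ as in Lemma~\ref{freeze}, and take the sets $F_\kappa$ for this $p$. It fixes each point of the dense orbit of $\beta$, so $\GG_p$ contains the diagonal. Thus $x$ and $px$ are $p$-adjacent for every $x\in X$.

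Suppose that $\alpha$ is not uniformly recurrent. Then every long enough prefix $\omega$ of $\alpha$ occurs with unbounded gaps. By compactness there is $x^\omega\in X$ in which $\omega$ has a last occurrence. Since $n_j\to\infty$, the word $px^\omega$ does not contain $\omega$, so it differs from $x^\omega$. By \eqref{star}, after shifting $x^\omega$ we have $\pi_\kappa(x^\omega)\in F_\kappa$ for some $\kappa$.

Infinitely many $\omega$ give the same $\kappa$ and the same $y\in F_\kappa$. This $y$ contains every prefix of $\pi_\kappa(\alpha)$, so it is not periodic. By Lemma~\ref{fibre}, a single word $x$ equals $x^\omega$ for infinitely many $\omega$. Then $x$ contains every factor of $\alpha$, and so contains each of them infinitely often. As $px$ omits one of them, $x$ and $px$ differ at infinitely many positions. By \eqref{star}, there are $\kappa'$ and $t\neq t'$ with $T^t\pi_{\kappa'}(x)=T^{t'}\pi_{\kappa'}(x)$. Hence $\pi_{\kappa'}(\alpha)$ is periodic, a contradiction.

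So $X$ is minimal, and no set $\pi_\kappa(X)$ contains a periodic word. The second assertion now follows from Lemmas~\ref{jumps} and~\ref{fibre}.
\end{proof}

\section{Blocks \& tracks}

In this section $r\geq3$, the word $\alpha$ is aperiodic by projection, and $(G,\theta,B,\chi)$ is a reduced coding of $\alpha$. We bound from below the slope
\[\lambda=\liminf_{k\to\infty}\pab(k)/k.\]

We may use patterns in $G$. If $S$ is a multiset of $k$ elements of $G$, then the vector $\sum_{s\in S}e_{\chi(x+s)}$, defined when $x+S$ misses $B$, takes at most $\pab(k)$ values. Indeed, choose one $x$ for each value, approximate these points and the elements of $S$ by elements of $\N\theta$, and apply Lemma~\ref{multi}.

Let $\Sigma$ be the set of maps $\tau:G\to\A$ which are pointwise limits of $\chi(\,\cdot+x_j)$ for a sequence $x_j\to0$ with $x_j\neq0$. They agree with $\chi$ outside $B$, so $\Sigma$ is finite. For $x\neq0$ near $0$ there is a unique $\germ x\in\Sigma$ with $\germ x(z)=\chi(z+x)$ for all $z\in B$. The map $x\mapsto\germ x$ is locally constant and takes every value in every neighbourhood of $0$. For fixed $g\in G$ we have $\chi(g+x)=\germ x(g)$ for all small $x\neq0$. Whenever we write $\germ x$, it is understood that $x\neq0$.

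For $z\in B$ put $\A_z=\{\tau(z):\tau\in\Sigma\}$ and $r_z=\#\A_z$. By (R1), $r_z\geq2$. Moreover
\begin{equation}\label{span}
\dim\operatorname{span}\{e_a-e_b:\ a,b\in\A_z,\ z\in B\}=r-1.
\end{equation}
Otherwise there is $\emptyset\neq C\subsetneq\A$ such that each $\A_z$ lies in $C$ or in its complement. Then $\1_C\circ\chi$ extends to a locally constant function on $G$. Such a function is invariant under an open subgroup, so $\1_C(\alpha)$ would be eventually periodic.

\begin{definition}
A {\it block} of length $w$ consists of a word $\sigma\in\Sigma^w$, its {\it base}, and sets $E(\tau)\subset\Sigma^w$ $(\tau\in\Sigma)$, with the following property. Every neighbourhood of $0$ contains points $h_1,\ldots,h_w$ with $\germ{h_1}\cdots\germ{h_w}=\sigma$ and, for each $\tau$ and each $\eta\in E(\tau)$, a point $x$ with
\[\germ x=\tau,\qquad\germ{x+h_1}\cdots\germ{x+h_w}=\eta.\]
We say that these points {\it realize} the block.
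\end{definition}

We always include $\sigma$ and $\tau^w$ in $E(\tau)$. They are realized by taking $x$ much closer to $0$ than the $h_i$, or the $h_i$ much closer to $0$ than $x$. In particular each element of $\Sigma$ is the base of a block of length one. If $K=(\sigma,E)$ and $K'=(\sigma',E')$ are blocks, the second of length $w'$, their {\it product} $KK'$ has base $\sigma\sigma'$ and sets
\[E(\tau)\,\tau^{w'}\ \cup\ \sigma E'(\tau).\]
It is a block: realize $K$, and then realize $K'$ in a much smaller neighbourhood.

A {\it placement} of a block is a tuple $(\gamma_1,\ldots,\gamma_w)\in G^w$; in a product, placements are concatenated. Given a placement, put $\Psi_g(\eta)=\sum_ie_{\eta_i(g+\gamma_i)}$ for $g\in G$ and $\eta\in\Sigma^w$. A {\it track} is a pair $(g,\tau)\in G\times\Sigma$. To it we attach
\[P=\{\Psi_g(\eta)-\Psi_g(\tau^w):\eta\in E(\tau)\},\qquad v=\Psi_g(\sigma)-\Psi_g(\tau^w).\]
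We call $v$ the {\it drift}. Note that $0,v\in P$. The {\it weight} $c(g,\tau)$ is the number of classes of $P$ modulo $\Z v$ if $v\neq0$, and is $0$ if $v=0$. Only finitely many tracks have non-zero drift.

\begin{lemma}\label{tracks}
For every placed block of length $w$ we have $w\lambda\geq\sum_{g,\tau}c(g,\tau)$.
\end{lemma}

\begin{proof}
Call a track {\it oblique} if its drift is not a real multiple of a root. We first prove the inequality with the sum restricted to oblique tracks.

Let $K$ be the block, and let $D$ be a finite multiset in $G$. Realize $K^\ell$ by points $h_i$ very close to $0$, and let $S$ consist of $D$ and the $\ell w$ points $\gamma_i+h_i$. Evaluate the pattern $S$ at $g+x$, where $x$ is a point of the realization with $\germ x=\tau$. This gives the Parikh vectors
\[\ell\,\Psi_g(\tau^w)+\sum_{d\in D}e_{\tau(g+d)}+iv+u\qquad(0\leq i<\ell,\ u\in P).\]
There are at least $\ell\,c(g,\tau)$ of them. They lie within a distance $C$, independent of $\ell$ and $D$, of the line
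\[\ell\,\Psi_g(\tau^w)+\sum_{d\in D}e_{\tau(g+d)}+\R v.\]
Two tracks with non-parallel drifts therefore share a bounded number of vectors.

Now let $(g,\tau)\neq(g',\tau')$ be oblique tracks with parallel drifts. There is $d$ with $\tau(g+d)\neq\tau'(g'+d)$; this is clear if $g=g'$, and follows from (R2) otherwise. The root $e_{\tau(g+d)}-e_{\tau'(g'+d)}$ is not in $\R v$. Take one such $d$ for each pair of tracks, give these points multiplicities outside finitely many proper subspaces, and multiply the multiplicities by a large integer. We obtain a multiset $D_0$ such that, for each pair, the vector
\[\sum_{d\in D_0}\big(e_{\tau(g+d)}-e_{\tau'(g'+d)}\big)\]
is at distance more than $2C+2w$ from $\R v$. Given a large $k$, form $D$ by adding fewer than $w$ points to $D_0$ so that $k=\ell w+\#D$ for some $\ell$. If $\Psi_g(\tau^w)-\Psi_{g'}((\tau')^w)\in\R v$, the two lines are more than $2C$ apart. If not, their distance tends to infinity with $k$. So for large $k$ the two tracks share no vector. This proves the restricted inequality.

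In general, consider a track $(g,\tau)$ of $K$ with drift $v\neq0$. By \eqref{span} and $r\geq3$, there are $\rho\in\Sigma$ and $d\in G$ with $e_{\rho(g+d)}-e_{\tau(g+d)}\notin\R v$. This vector is the drift of $(g,\tau)$ for a block with base $\rho$ placed at $d$. Multiplying such blocks, again with generic multiplicities, we get a placed block $K'$ whose drift $v'$ is outside $\R v$ on each of these tracks. For $K^LK'$ the drift is $Lv+v'$, so the track is oblique when $L$ is large. Let $u$ run over representatives of $P$ modulo $\Z v$, and let $0\leq i<L-C'$ with $C'$ a large constant. The vectors $iv+u$ are distinct, and their differences are shorter than $Lv+v'$. So the new weight is at least $(L-C')\,c(g,\tau)$. Apply the restricted inequality to $K^LK'$ and let $L\to\infty$.
\end{proof}

For $\sigma\in\Sigma$ put $N(\sigma)=\#\{(z,\tau)\in B\times\Sigma:\tau(z)\neq\sigma(z)\}$. Applying Lemma~\ref{tracks} to a block with base $\sigma$ placed at $0$, and then \eqref{span}, we get
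\begin{equation}\label{basic}
\lambda\ \geq\ N(\sigma)\ \geq\ \sum_{z\in B}(r_z-1)\ \geq\ r-1.
\end{equation}

Odometers have richer blocks. For a block $(\sigma,E)$ of length one, regard $E$ as a directed graph on $\Sigma$, with an edge from $\tau$ to each $\eta\in E(\tau)$. Call the block {\it elementary}, with {\it cobase} $\sigma^*$, if this graph is strongly connected, $E(\sigma^*)=\Sigma$, and the realizing point $h$ can always be chosen with $\germ{-h}=\sigma^*$. Replacing $h$ by $-h$ gives the {\it reverse} block. It is elementary, its base and cobase are exchanged, and its edges are reversed.

\begin{lemma}\label{elem}
If $G$ is totally disconnected, then each $\sigma\in\Sigma$ is the base of an elementary block.
\end{lemma}

\begin{proof}
Take small open subgroups $H_j$ shrinking to $0$, and $h_j\in H_j$ with $\germ{h_j}=\sigma$. Pass to a subsequence on which $\sigma^*=\germ{-h_j}$ and the edge set
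\[\{(\germ x,\germ{x+h_j}):x\in H_j\setminus\{0,-h_j\}\}\]
do not depend on $j$, and add all loops. Points $x$ near $-h_j$ show that $E(\sigma^*)=\Sigma$. Points near $0$ give an edge from every vertex to $\sigma$.

Suppose that no edge leaves a set $\emptyset\neq\Sigma'\subsetneq\Sigma$. The set $O$ of all $x\in H_j\setminus\{0\}$ with $\germ x\in\Sigma'$ then satisfies $O+h_j\subset O\cup\{0\}$. So $O+h_j$ and $O$ differ by a set of Haar measure zero. An edge entering $\Sigma'$ would be realized on a non-empty open set, so there is none. This is impossible, as every vertex is joined to $\sigma$.
\end{proof}

\begin{proposition}\label{odo}
If $G$ is totally disconnected, then $\lambda>r$.
\end{proposition}

\begin{proof}
Suppose that $\lambda\leq r$. In the first two steps all placements are at $0$.

\smallskip
\noindent{\bf Step 1:} {\it if some $r_z\geq3$, then $\#B=1$ and $r=3$.}

Fix such a $z$, and let $a\in\A_z$. There are elementary blocks $K_1,K_2$ with
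\[\sigma_1(z)=a\neq\sigma_2(z)\quad\mbox{and}\quad\sigma_1^*\neq\sigma_2^*.\]
Indeed, if some elementary block has $\sigma(z)=a\neq\sigma^*(z)$, take it and its reverse. If none has, take any two with $\sigma_1(z)=a\neq\sigma_2(z)$. Then $\sigma_1^*(z)=a$, and reversing $K_2$ shows that $\sigma_2^*(z)\neq a$.

Consider a track $(z',\tau)$ of $K_1K_2$ with $z'\in B$. Define the {\it level} of a vector to be minus its coordinate at the letter $\tau(z')$. The level of the drift is $j=\#\{i:\sigma_i(z')\neq\tau(z')\}$, and $P$ has a vector on each of the levels $1,\ldots,j$. So the weight is at least $j$. If $\tau$ is $\sigma_1^*$ or $\sigma_2^*$, then $P$ has $r_{z'}-1$ vectors on a single level, so the weight is at least $j+r_{z'}-2$ provided $j\geq1$. Lemma~\ref{tracks} gives
\begin{equation}\label{two}
r\ \geq\ \frac{N(\sigma_1)+N(\sigma_2)}2+\sum_{z':\ \sigma_1(z')\neq\sigma_2(z')}(r_{z'}-2).
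\end{equation}
By \eqref{basic}, $r_z=3$ and $N(\sigma_1)=N(\sigma_2)=r-1$.

If $N(\sigma)=r-1$, then at each $z'\in B$ each letter other than $\sigma(z')$ is taken by at most one element of $\Sigma$. Applied to $\sigma_1$ and $\sigma_2$, this shows that $\tau\mapsto\tau(z)$ is injective, so $\#\Sigma=3$. As $a$ was arbitrary, $N(\sigma)=r-1$ for every $\sigma$. So evaluation at every $z'\in B$ is injective, and the sum in \eqref{two} equals $\#B$. Thus $\#B=1$, and $r=3$ by \eqref{span}.

\smallskip
\noindent{\bf Step 2:} {\it the case $B=\{z\}$, $r=3$ is impossible.}

Identify $\Sigma$ with $\A=\Z/3\Z$ by evaluation at $z$, and write $\tau$ for the track $(z,\tau)$.

Suppose first that some elementary block $K=(\sigma,E)$ has $\sigma\neq\sigma^*$, say $\sigma=0$ and $\sigma^*=1$. If $2\in E(0)$, then the tracks $0$ and $2$ of the reverse block each have weight $2$, so $\lambda\geq4$. We may therefore assume, by strong connectivity, that $1\in E(0)$. Let $K'$ be elementary with base $2$. After exchanging the names $0,1$ and reversing $K$ if necessary, we may assume that its cobase is $1$ or $2$. The product $KK'$ has base $02$, and its sets contain the words
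\[10,\ 02\ \mbox{ for }\tau=0;\qquad 01,\ 21,\ 02\ \mbox{ for }\tau=1;\qquad 02\ \mbox{ for }\tau=2.\]
There is also the word $00$ for $\tau=1$ if the cobase of $K'$ is $1$, and the word $01$ for $\tau=2$ if it is $2$. On each track the listed words are incongruent modulo the drift. So $\lambda\geq7/2$.

We are left with elementary blocks $K_0,K_1,K_2$, where $K_a$ has base and cobase $a$. Take $h$ with $\germ h=\germ{-h}=a$, and realize $K_{a+2}$ by a point $h'$ and points $x'$ much closer to $0$. The points $h,\ h+h'$ and $x=-h+x'$ define a block $L_a$ with base $aa$, whose set for the track $a$ contains the two-letter words $bb$ and $b\,(a+2)$ for all $b$. Consider
\[K_0L_1K_2L_0K_1L_2,\]
which has length $9$. On the track $0$, describe a vector by its coordinates at the letters $1$ and $2$. The drift is $(3,3)$, and $P$ contains
\[(0,0),\ (1,0),\ (0,1),\ (2,0),\ (2,1),\ (4,1),\ (2,3),\ (2,2),\ (3,2),\ (3,1).\]
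These ten vectors are incongruent modulo $(3,3)$. Adding $2$ to all letters permutes the six factors cyclically, and a cyclic permutation of the factors only translates $P+\Z v$. So all three tracks have weight at least $10$, and $\lambda\geq10/3$.

\smallskip
\noindent{\bf Step 3:} {\it the case where $r_z=2$ for all $z\in B$ is impossible.}

Let $v_z=e_a-e_b$, where $\A_z=\{a,b\}$. Fix an elementary block $K_\sigma=(\sigma,E_\sigma)$ for each $\sigma\in\Sigma$. Given $\mathbf t=(t_z)\in\Sigma^B$ and $\tau\in\Sigma$, call $z$ {\it active} for $\tau$ if some $\eta\in E_{t_z}(\tau)$ has $\eta(z)\neq\tau(z)$. The point $z$ is active for every $\tau$ with $\tau(z)\neq t_z(z)$. By strong connectivity it is also active for at least one $\tau$ with $\tau(z)=t_z(z)$. Put
\[v(\tau)=\sum_{z\in B}\big(e_{t_z(z)}-e_{\tau(z)}\big),\qquad
f(\mathbf t)=\sum_{\tau:\ v(\tau)\neq0}\dim\operatorname{span}\{v_z:z\mbox{ active for }\tau\}.\]

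Let $\Gamma$ be the subgroup generated by $B$. It is finitely generated and Abelian, so it has a finite quotient $Q$ into which $B$ injects. We claim that for every map $t:Q\to\Sigma$,
\begin{equation}\label{mean}
\lambda\ \geq\ \frac1{\#Q}\sum_{g\in Q}f\big((t(z-g))_{z\in B}\big).
\end{equation}
Let $\Phi\subset\Gamma$ be finite. Form the product, in any order, of the blocks $K_{t(\gamma)}$ for $\gamma\in B-\Phi$, placing $K_{t(\gamma)}$ at $\gamma$. Let $g\in\Phi$ and $t_z=t(z-g)$. The track $(g,\tau)$ has drift $v(\tau)$, and the span of $P$ contains $v_z$ for each active $z$. If the drift is non-zero, the weight is at least the dimension of this span, since $0\in P$. Hence $\sum_\tau c(g,\tau)\geq f(\mathbf t)$. Now let $\Phi$ run through large boxes in $\Gamma\cong\Z^n\times(\mbox{finite group})$. They equidistribute in $Q$, and $\#(B-\Phi)/\#\Phi\to1$. So Lemma~\ref{tracks} gives \eqref{mean}.

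Choose the values of $t$ independently, with a law $\nu$ on $\Sigma$. The expectation of the right side of \eqref{mean} is the expectation $\bar f$ of $f(\mathbf t)$ for independent $t_z$ of law $\nu$.

Suppose that $\#\Sigma=2$, and take $\nu$ uniform. Every $z$ is active for both $\tau$. Some $r-1$ of the $v_z$ are linearly independent, so $v(\tau)=0$ has probability at most $2^{1-r}$. Thus
\[\bar f\geq2(r-1)(1-2^{1-r})\geq r.\]
For constant $t$ one of the two drifts vanishes, and the right side of \eqref{mean} is at most $r-1$. So it exceeds $r$ for some other $t$.

Suppose that $\#\Sigma\geq3$. The average of $N(\sigma)$ over $\Sigma$ is at least $2(1-1/\#\Sigma)\,\#B\geq\frac43\#B$. By \eqref{basic} we must have $\#B=r-1$, so the $v_z$ are linearly independent. Also, restriction to $B$ does not map $\Sigma$ onto $\prod_z\A_z$, since otherwise $N(\sigma)\geq2(r-1)>r$.

Choose $\nu$ so that $\int N\,d\nu\geq r$ and both letters of each $\A_z$ have positive probability. For $r\geq4$ the uniform law will do. For $r=3$, the set $\Sigma$ consists of three of the four points of $\prod_z\A_z$. Two of them differ in both coordinates and have $N=3$, and we take $\nu$ uniform on these two. By linear independence,
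\[f(\mathbf t)\geq\sum_{z\in B}\#\{\tau:\tau(z)\neq t_z(z)\},\]
and the right side has expectation $\int N\,d\nu$. The inequality is strict when $(t_z(z))_{z\in B}$ is not the restriction of an element of $\Sigma$, because then no drift vanishes. This event has positive probability. So $\lambda\geq\bar f>r$.
\end{proof}

The last lemma of this section will separate rotation words from their interleavings with constant words.

\begin{lemma}\label{walk}
Let $r\geq3$ points $z_1,\ldots,z_r$ cut $\T$ into arcs $I_1,\ldots,I_r$. There is a finite set $S\subset\T$ such that, as $t$ runs over $\T\setminus\bigcup_i(S-z_i)$, the vector $\big(\#(S\cap(I_i+t))\big)_{i}$ takes $r\,\#S$ different values and never has a zero entry.
\end{lemma}

\begin{proof}
Identify $\T$ with $[0,1)$. Put $D=\{z_i-z_j:i\neq j\}\subset(0,1)$, and cut $[0,1)$ into half-open intervals $J_1<J_2<\cdots$ of length less than $\frac12\min D$. Choose $S\cap J_l$ for $l=1,2,\ldots$ in turn. If $S'$ is the set chosen so far, put at least three points in each of the subintervals into which $(S'\cup\{0\})+D$ cuts $J_l$. Do this so that $0\notin S$ and no two points of $S\cup\{0\}$ have their difference in $D$. Then $S$ meets the interior of each $I_i+t$.

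Call $y\in(0,1)$ {\it marked} if $y-s\in D$ for some $s\in S\cup\{0\}$ with $s<y$. By construction, there are at least three points of $S$ between any two marked points.

Call $t$ an {\it $i$-time} if $z_i+t\in S$. These $r\,\#S$ times are distinct and cut $\T$ into as many arcs. Suppose that the vector takes the same value at points $t',t''$ of two different arcs; we may take them different from all $-z_i$. Then each of the two arcs joining $t'$ and $t''$ contains a number of $i$-times which is positive and independent of $i$. One of the two, say $J$, contains at most one of $-z_1,-z_2,-z_3$. Let $j\geq1$ be its number of $i$-times.

Renumber so that $J$ contains neither $-z_2$ nor $-z_3$, and $z_3+t<z_2+t$ in $[0,1)$ for $t\in J$. If $-z_1\notin J$, arrange also that $z_1+t<z_2+t$ on $J$. At each $3$-time in $J$ the point $z_2+t$ is marked. It is marked at one further time in $J$, namely at $-z_1$ if this lies in $J$, and at a $1$-time otherwise. So $J$ contains at least $3j$ of the $2$-times, a contradiction.
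\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem~\ref{structure}]
By Proposition~\ref{key}, $X$ is minimal, so $\alpha$ is uniformly recurrent. We construct a reduced coding of $\alpha$.

If $p\in\EE(X)$ is discontinuous at $\xi$, then some shift of $\xi$ is the first entry of a jump. By Proposition~\ref{key}, $p$ has only countably many points of discontinuity, so it is of Baire class one. Let $\varphi:X\to G$ and $\theta$ be given by Theorem~\ref{tame}, and let $G^*$ be the set of points with exactly one preimage. We translate $\varphi$ so that it sends a bi-infinite extension of $\alpha$ to $0$. The group $G$ is infinite, since $X$ has no periodic point. The set $\varphi^{-1}(G^*)$ is invariant, hence dense in $X$.

The closed sets $G_a=\varphi(\{x:x_0=a\})$ cover $G$. Let $B$ be the set of points lying in at least two of them, and let $\chi=a$ on $G_a\setminus B$. Then $B$ is closed and misses $G^*$, the map $\chi$ is locally constant, and $\alpha_n=\chi(n\theta)$ when $n\theta\notin B$. The density of $\varphi^{-1}(G^*)$ gives (R3). It also shows that $G_a\setminus B$ is dense in $G_a$, which gives (R1). For $h\neq0$, choose $g\in G^*\cap(G^*-h)$. The words over $g$ and $g+h$ differ at some position, and (R2) follows.

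Suppose that $B$ contains distinct points $z_1,z_2,\ldots$. By Baire's theorem there is $h$ with $z_i-h\in G^*$ for all $i$. Let $\xi^i$ be the word over $z_i-h$. Choose integers $t_j$ with $t_j\theta\to h$ and put $p=\Lim_jT^{t_j}$, so that $\varphi(px)=\varphi(x)+h$. Fix $i$, and take a letter $a\neq(p\xi^i)_0$ with $z_i\in G_a$. Take $g_j\in G_a\setminus B$ tending to $z_i$, and words $\eta^j$ over $g_j-h$. Then $\eta^j\to\xi^i$ and $(p\eta^j)_0=a$. So every $\xi^i$ is the first entry of a jump of $p$, contrary to Proposition~\ref{key}. Hence $B$ is finite, and we have a reduced coding.

If $G$ is totally disconnected, we are done. Otherwise, by Pontryagin duality, there is a continuous homomorphism $\psi:\R\to G$ with $\psi(1)\neq0$. By (R2) there is a non-empty open set of points $g$ with $\chi(g)\neq\chi(g+\psi(1))$. For each of them the path $g+\psi([0,1])$ meets $B$. So $B-\psi([0,1])$ has non-empty interior, and as $B$ is finite, so does $\psi([0,1])$. Thus $\psi(\R)$ is an open, hence compact, subgroup. By the open mapping theorem it is a circle. Being divisible and open, it is a direct factor of $G$, and the quotient is finite and generated by the image of $\theta$. Hence $G\cong\T\times\Z/q\Z$.
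\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Since $r\geq3$ and $\alpha$ is aperiodic by projection, $\alpha$ is not essentially binary. Suppose that $\lambda=\liminf\pab(k)/k\leq r$. The preceding proof gives a reduced coding, and Proposition~\ref{odo} shows that $G=\T\times\Z/q\Z$.

The set $\Sigma$ now consists of the two one-sided limits $\chi^+$ and $\chi^-$ of $\chi$, which differ at each point of $B$. By \eqref{basic}, $\#B\leq\lambda\leq r$. On each of the $q$ circles, the roots $e_{\chi^+(z)}-e_{\chi^-(z)}$ sum to zero. So they span a space of dimension at most $\#B-q'$, where $q'$ is the number of circles meeting $B$. By \eqref{span} we get $q'=1$ and $\#B=\lambda=r$, and the $r$ arcs between the points of $B$ carry $r$ different letters. On each of the other circles $\chi$ is constant.

By (R3), either $\alpha_n=\chi^+(n\theta)$ for all $n$, or $\alpha_n=\chi^-(n\theta)$ for all $n$. Reversing the orientation of $\T$ if necessary, we may assume the former. Since $q\theta$ acts on each circle as an irrational rotation, one of the words $(\alpha_{qn+i})_n$ is a rotation word and the others are constant.

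Conversely, suppose that $\alpha$ has this form, and let $S$ be a $k$-pattern. For $n$ in a fixed class modulo $q$, only the elements of $S$ in one class see the rotation word. If there are $k_i$ of them, we get at most $\max(1,rk_i)$ different $S$-factors. So $\pab(k)\leq p^*_\alpha(k)\leq rk+q$. Together with the above, this gives $\pab(k)/k\to r$, and proves the last two assertions.

The implication (a)$\Rightarrow$(b) is part of Theorem~\ref{KR}, and (b)$\Rightarrow$(c) is trivial. Assume (c). Then the description above applies, and it remains to show that $q=1$. Take the set $S\subset\T\times\{0\}$ given by Lemma~\ref{walk} for the points of $B$, and put $k=\#S$. On the circle containing $B$, the vector $\sum_{s\in S}e_{\chi(x+s)}$ takes $rk$ values, none with a zero entry. If $q\geq2$, another circle contributes a vector $ke_a$. Then $\pab(k)\geq rk+1$, contrary to (c).
\end{proof}

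\begin{remark}
Let $r\geq3$, and let $\alpha$ be a recurrent circle word which is aperiodic by projection. If $m$ is the number of boundary points of a reduced coding on $\T\times\Z/q\Z$, then $\lambda\geq m$ by \eqref{basic}, while counting arcs gives $p^*_\alpha(k)\leq mk+q$. Hence
\[\pab(k)\sim p^*_\alpha(k)\sim mk.\]
So passing to Abelian classes loses nothing asymptotically, even when a letter occupies several arcs.
\end{remark}

\begin{remark}
The other two classes in Theorem~\ref{structure} are needed as well. If $\pi_\kappa(\alpha)$ has period $q$, then $\pab(k)\leq q(k+1)$, however the two letters of $\kappa$ are distributed. Next let $\alpha_n$ be the $2$-adic valuation of $n+1$, reduced modulo $r$. An $S$-factor $\alpha[n+S]$ is determined by one letter and by the set of elements of $S$ which are $2$-adically nearest to $-n-1$. Such sets are nested or disjoint, so $p^*_\alpha(k)\leq r(2k-1)$.

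On the other hand, not every odometer word satisfies \eqref{slow}. One can fill the positions $n$ for which $n+1$ has valuation $j$ with a periodic word containing all words of length $j$, and then $p^*_\alpha(k)=r^k$.
\end{remark}

\begin{remark}
Recurrence cannot be dropped from either theorem. Place the letters $1$ and $2$ alternately at the positions $3^j$, and $0$ elsewhere. This word is aperiodic by projection. Identifying $1$ and $2$ gives a binary pattern Sturmian word \cite{KZ}, which has at most $2k$ different $S$-factors for a $k$-pattern $S$. Those with two or more non-zero letters occur only once, and each of the at most $k$ with one non-zero letter has at most two preimages. Hence $p^*_\alpha(k)\leq3k$.
\end{remark}

\end{document}
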